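# Information, Estimation, and Identifiability in the Gaussian Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the input distribution of a Gaussian channel can be recovered from its minimum mean squared error (MMSE), or equivalently its mutual information, as a function of the signal-to-noise ratio (SNR). Guo, Wu, Shamai and Verdú conjectured that it can, up to a shift and a reflection. We prove the conjecture for finite-alphabet inputs, and more generally for bounded inputs that have an atom or a power-law density at each end of the support. No symmetry is assumed, and the law is arbitrary away from its two ends. A finite-alphabet input is determined even among all sub-Gaussian inputs.

The proof follows the complex zeros of the output density to large negative SNR, where each such input resembles a two-point input. As a consequence, for linearly modulated signals with such symbols and a given orthonormal pulse, the mutual information rate determines the MMSE at every lookahead.

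## I. Introduction

In the Gaussian channel, mutual information and mean squared error are tied by identities that hold for every input. In [1], Duncan expressed the mutual information of the continuous-time channel through the filtering error. In [2], Guo, Shamai and Verdú expressed its derivative in the SNR through the smoothing error. In [3], Venkat, Weissman, Carmon and Shamai asked what else the information function determines. They showed that for stationary inputs it does not determine the error with finite lookahead. Their example reverses time, and so relies on the memory of the input. For inputs without memory, a strong positive answer has been conjectured.

Let $X$ be a real random variable and $Z$ an independent standard Gaussian. At SNR $s>0$, put $Y=\sqrt s\,X+Z$ and

$$\mathrm{mmse}(X,s)=\mathbb E\big[(X-\mathbb E[X|Y])^2\big]=2\,\frac{d}{ds}I(X;Y),\tag{1}$$

where the second equality is from [2]. Call $X$ and $\tilde X$ *equivalent* if $\tilde X$ has the law of $X+c$ or $-X+c$ for some constant $c$. Equivalent inputs have the same curve (1). The *MMSE conjecture* of Guo, Wu, Shamai and Verdú [4] asserts the converse.

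Earlier work uses the derivatives of (1) at $s=0$. In [5], Ledoux showed that each derivative gives the square of one new cumulant in terms of the lower ones. This leaves a sign undecided at every order, and proves the conjecture among moment-determinate laws with nonnegative cumulants. In [6], Mansanarez, Poly and Swan settled further cases, in which one input is symmetric and its cumulants satisfy infinitely many sign or non-vanishing conditions. In [7], Zhang studies the failure of analyticity at $s=0$ for non-Gaussian inputs. The criteria of [5], [6] do not decide whether two inequivalent finite constellations can share a curve.

We show that they cannot. Theorem 7 proves the conjecture for a class of bounded inputs that we call regular. The class contains all finite alphabets, all inputs with mass at both extreme values, and the uniform, beta and truncated Gaussian laws.

The argument has three stages. In Section II we show that the curve determines certain sums of residues at the zeros of $\mathbb E e^{uX}$. These sums do not separate a zero $z$ from $-z$, which is the familiar ambiguity of phase retrieval [8]. In Section III we continue the residues to large negative SNR, where a single residue determines the law near both ends of its support. In Section IV we remove the remaining ambiguity by a parity argument. Section V compares finite alphabets with sub-Gaussian inputs, Section VI returns to lookahead, and Section VII concludes.

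The motion of zeros under the heat flow is classical [9], and the splitting of a multiple zero in Lemma 2 is known (cf. [10]). For the theorems of Hadamard, Phragmén–Lindelöf and Borel–Carathéodory, see [11]. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## II. Zeros of the Output Density

### A. Definitions and Properties

Let $X$ be sub-Gaussian, meaning that $\mathbb E e^{\varepsilon X^2}<\infty$ for some $\varepsilon>0$. Define

$$M(u,\tau)=\mathbb E\,e^{uX+\tau X^2/2},\qquad M(u)=M(u,0).$$

This function is holomorphic for $u\in\mathbb C$ and small $|\tau|$, and entire if $X$ is bounded. It is positive for real arguments, and

$$M_\tau=\tfrac12M_{uu},\qquad M(u,\tau+\delta)=\mathbb E\,M(u+\sqrt\delta Z,\tau).\tag{2}$$

The density of $\sqrt s\,Y$ is $(2\pi s)^{-1/2}e^{-u^2/2s}M(u,-s)$. Thus $\tau$ is the negative of the SNR, and

$$\mathrm{mmse}(X,s)=\frac1{\sqrt{2\pi s}}\int_{\mathbb R}e^{-u^2/2s}\,Q(u,-s)\,du,\qquad Q=M_{uu}-\frac{M_u^2}{M}.\tag{3}$$

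Constants are the only inputs with zero MMSE, and we exclude them. A bounded input is *centered* if the convex hull of its support is $[-a,a]$. By Hadamard's theorem, $M(u)$ then has infinitely many zeros, and they determine it up to a factor $e^{bu}$. Hence **a centered law is determined by the zeros of $M(u)$ in the upper half-plane**, counted with multiplicity.

We call a bounded input *regular* if, after centering, there is $C$ such that

$$|M(u)|\ge (2+|u|)^{-C}e^{a|\operatorname{Re}u|}\quad\text{whenever}\quad|\operatorname{Re}u|\ge C\log(2+|u|).\tag{4}$$

Conditions of this form occur in the theory of convolution equations [12, §16.7]. Regularity is preserved by scaling, reflection and independent sums.

**Lemma 1.** *Let $X$ be bounded. Suppose that at each end of its support, either $X$ has an atom, or its law has the density $r^{\alpha-1}g(r)$ nearby. Here $r$ is the distance to that end, $\alpha>0$, $g$ is smooth on some $[0,r_0]$, and $g(0)>0$. Then $X$ is regular.*

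*Proof.* Consider the right end and $e^{-au}M(u)=\mathbb Ee^{-u(a-X)}$. If there is an atom, this tends to its mass as $\operatorname{Re}u\to\infty$, uniformly in $\operatorname{Im}u$.

Otherwise insert a smooth cutoff near $r=0$. The part near $0$ is $\Gamma(\alpha)g(0)u^{-\alpha}(1+o(1))$ as $|u|\to\infty$ in $\operatorname{Re}u\ge0$. To see this, subtract from the cut-off $g$ a polynomial times $e^{-r}$ that matches it to high order at $0$, and integrate the remainder by parts. The part away from $0$ is $O(e^{-c\operatorname{Re}u})$, which is negligible in the region (4) for large $C$. The left end is the same. ∎

### B. Branches and Residues

For a zero $u(\tau)$ of $M(\cdot,\tau)$, define its *residue*

$$R(\tau)=e^{u(\tau)^2/2\tau}\,M_u(u(\tau),\tau).$$

Let $H_n(w)=\mathbb E(w+Z)^n$. This rotated Hermite polynomial has $n$ simple roots, and $H_{n+1}=wH_n+H_n'$.

**Lemma 2.** *Suppose $M(z+v)=c_0v^n(1+bv+O(v^2))$ with $c_0\ne0$ and $n\ge1$, and put $t=\sqrt\tau$. For small $t\ne0$ the zeros of $M(\cdot,\tau)$ near $z$ are simple. There is one for each root $h$ of $H_n$, and it equals $z+ht+O(t^2)$. Its residue is*

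$$R=\exp\Big(\frac{z^2}{2t^2}+\frac{zh}{t}+\frac{h^2}2\Big)\,t^{n-1}H_n'(h)\,\big(c_0e^{-zb}+O(t)\big),\tag{5}$$

*where the last factor is holomorphic in $t$.*

*Proof.* By (2) and Taylor expansion,

$$M(z+tw,t^2)=c_0t^n\big[H_n(w)+btH_{n+1}(w)+O(t^2)\big].$$

The implicit function theorem gives the roots $w=h-bt+O(t^2)$. Substituting them gives (5). ∎

For $\operatorname{Im}z>0$, we call this zero the *branch with label* $(z,h)$, taking $t>0$ when $\tau>0$.

### C. What the MMSE Determines

Given two inputs, put

$$X_1=X,\qquad X_2=-X,\qquad X_3=\tilde X,\qquad X_4=-\tilde X.$$

Write $\mu_i$ for the law of $X_i$, and $M_i,Q_i$ for its functions.

**Lemma 3.** *Let $X$ and $\tilde X$ be sub-Gaussian with the same MMSE curve. Fix a label. Let $R_i$ be the residue of the branch of $M_i$ with that label, or $0$ if there is none. Then*

$$R_1+R_2=R_3+R_4.\tag{6}$$

*Proof.* Put $F=Q_1+Q_2-Q_3-Q_4$. By (3),

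$$\int_0^\infty e^{v^2/2\tau}F(v,\tau)\,dv=0\qquad(\tau<0).\tag{7}$$

Along any path from $0$ to $u$ that avoids the zeros of the four functions $M_i(\cdot,0)$, define

$$P(u,\tau)=\int_0^ue^{(v^2-u^2)/2\tau}F(v,\tau)\,dv.$$

This is holomorphic in a punctured disc about $\tau=0$. We claim that the singularity is removable.

First take the real segment $[0,u]$ with $u>0$. Then $P=O(e^{u^2/2|\tau|})$, and $P$ is bounded for $\operatorname{Re}\tau\ge0$. For small $\tau<0$, (7) lets us replace $\int_0^u$ by $-\int_u^\infty$. Since $|F(v,\tau)|\le Ce^{Cv^2}$ there, $P$ is bounded on the negative axis too. The Phragmén–Lindelöf theorem, applied in the variable $1/\tau$ to the two remaining quadrants, shows that $P$ is bounded near $\tau=0$.

The Laurent coefficients of $P$ in $\tau$ are holomorphic in the endpoint $u$. Those of negative order vanish for real $u>0$, and hence after continuation along any path. This proves the claim.

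Now compare two paths to $u$ that differ by a small loop around $z$. The difference is $e^{-u^2/2\tau}G(\tau)$, where

$$G(\tau)=\oint e^{v^2/2\tau}F(v,\tau)\,dv.$$

The difference is holomorphic at $\tau=0$ for two distinct values of $u^2$. This forces $G\equiv0$, because $e^{k/\tau}$ is not meromorphic at $0$ for $k\ne0$.

The residue theorem now gives (6) summed over all labels $(z,h)$ with the given $z$. Let $t\to0$ along a ray on which the numbers $\operatorname{Re}(zh/t)$ are distinct. By (5), if (6) failed for some values of $h$, one of them would dominate the sum. So (6) holds for each $h$. ∎

## III. The Channel at Negative SNR

In this section the inputs are regular and centered, with $a=1$.

### A. Reduction to a Two-Point Input

Write $M=M_++M_-$ by splitting the expectation into $X>0$ and $X<0$, with any atom at $0$ shared equally.

We continue branches along $\tau>0$. Locally they are given by Puiseux series, and we pass just above each branch point. Under this rule distinct branches remain distinct, and identities such as (6) persist. The following lemma is proved in Appendix A.

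**Lemma 4.** *(i) There is $C$ such that, for all large $D$,*

$$D^{-C}\le\big|e^{\mp u-\tau/2}M_\pm(u,\tau)\big|\le2\tag{8}$$

*whenever $|u|+|\tau|\le D$ and $\operatorname{Re}(\tau\pm u)\ge\max(\log^3D,\ 2|\tau|/3)$.*

*(ii) Every branch continues to all $\tau>0$. For large $\tau$ it satisfies $|\operatorname{Re}u(\tau)|\le\tau/20$ and $0<\operatorname{Im}u(\tau)\le\tau^2$.*

Let $T$ be large, and consider the convex domain

$$|\operatorname{Re}u|<T/10,\qquad|\operatorname{Im}u|<2T^2,\qquad|\tau-T|<T/10.$$

By (8), on this domain

$$M_\pm=e^{\tau/2+\sigma\pm\Theta},\qquad M=2e^{\tau/2+\sigma}\cosh\Theta,\tag{9}$$

where $\sigma$ and $\Theta$ are holomorphic and are real for real arguments. They do not depend on $T$.

The real parts of $\sigma$ and $\Theta-u$ are $O(\log T)$. By the Borel–Carathéodory inequality, their first derivatives are $O(T^{-1}\log T)$ once the domain is shrunk by $T/100$. In particular, $\Theta(\cdot,\tau)$ is injective there.

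For $|\zeta|\le T/20$ and $|\tau-T|\le T/20$, let $U(\zeta,\tau)=\zeta+O(\log T)$ solve $\Theta(U,\tau)=\zeta$. Define

$$w=\frac{U^2}{2\tau}+\sigma(U,\tau)=\frac{\zeta^2}{2\tau}+O(\log T),\qquad m=\log\Theta_u(U,\tau)=O\Big(\frac{\log T}{T}\Big).\tag{10}$$

For $\theta\in\{\pi/2,3\pi/2,\dots\}$, we call $U(i\theta,\tau)$ the zero of *index* $\theta$. Its imaginary part tends to $\theta$ as $\tau\to+\infty$. By (9), its residue is

$$R_\theta(\tau)=2i\sin\theta\;\exp\big(\tau/2+(w+m)(i\theta,\tau)\big).\tag{11}$$

**Lemma 5.** *For large real $\tau$, every branch coincides with the zero of some fixed index. There is a positive function $A(\tau)=e^{\tau/2}\tau^{O(1)}$ such that, for each fixed $\theta$,*

$$R_\theta=i\sin\theta\;A\,(1+o(1)),\qquad|R_\theta|=A\Big(1-\frac{\theta^2}{2\tau}+o(\tau^{-1})\Big).\tag{12}$$

*The residue of index $\theta$ for $-X$ is $-\overline{R_\theta}$.*

*Proof.* By Lemma 4(ii), a branch eventually lies where $\Theta$ is defined and injective. Along the branch, $\Theta$ is continuous with values in $i\pi(\mathbb Z+\frac12)$, so it is constant.

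Put $A=2\exp(\tau/2+(w+m)(0,\tau))$. By (10) and Cauchy's estimates, the first $\zeta$-derivative of $w+m$ at $0$ is real and $o(1)$. For bounded $\zeta$, the second is $1/\tau+O(\tau^{-2}\log\tau)$. Taylor expansion in (11) gives (12). Finally, reflecting the input takes the zero $u$ to $-\bar u$. ∎

### B. One Residue Determines the Ends of the Law

We use a standard property of Laplace transforms (cf. [11]). If $\nu\ne0$ is a compactly supported finite signed measure, then

$$\limsup_{\tau\to+\infty}\frac1\tau\log\Big|\int e^{\tau x}\,d\nu(x)\Big|=\max\operatorname{supp}\nu.\tag{13}$$

**Lemma 6.** *Suppose that $R_\theta=\tilde R_\theta$ for one index $\theta$ and all large $\tau$. Then the laws of $X$ and $\tilde X$ agree in a neighborhood of $\{-1,1\}$.*

*Proof.* Primes denote $\zeta$-derivatives. Each of $M_\pm$ solves the heat equation. In the coordinates $(\zeta,\tau)$, these two equations give

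$$U_\tau-U/\tau=-e^{m}\,(w'+m'/2),\tag{14}$$

$$e^{-2m}(m_\tau+1/\tau)=w''+m''/2+m'(w'+m'/2),\tag{15}$$

$$e^{-2m}(2w_\tau+1+1/\tau)=w''-(w')^2+1.\tag{16}$$

The computation is in Appendix B.

Put $V=\tilde w-w$ and $B=\tilde m-m$. By (11), $V+B$ vanishes at $\zeta=i\theta$ for large real $\tau$, since its imaginary part there tends to $0$. By conjugation and the identity theorem,

$$(V+B)(\pm i\theta,\tau)=0\qquad(|\tau-T|\le T/20).\tag{17}$$

Fix a small $\varepsilon>0$, and let $T$ be large. On the set $|\zeta|\le\varepsilon T$, $|\tau-T|\le T/40$, the functions $m,m',m_\tau,w',w_\tau$ of both inputs are $O(\varepsilon)$, by (10). Subtracting the two copies of (15), and of (16), gives

$$V''+\tfrac12B''=\mathcal E_1,\qquad V''+2B=\mathcal E_2.\tag{18}$$

Each $\mathcal E_i$ is a linear combination with holomorphic coefficients. Those of $V',B,B'$ are $O(\varepsilon)$, and those of $V_\tau,B_\tau$ are $O(1)$. The implied constants do not depend on $\varepsilon$.

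Let $J=\lfloor\varepsilon T/4\rfloor$ and $\|f\|=\max_{0\le j\le J}|f^{(j)}(0)|$. Define

$$E(\tau)=\max\big(\|V(\cdot,\tau)\|,\|B(\cdot,\tau)\|\big),\qquad E^*(\tau)=\sup_{|\tau'-\tau|\le1/\varepsilon}E(\tau').$$

For $|\tau-T|\le T/80$, Cauchy's estimates give three facts.

- The derivatives of $V$ and $B$ of order $j$ at $0$ are at most $C\,j!\,(20/T)^j\log T$. So $E^*=O(\log T)$, and the derivatives of orders $J+1$ and $J+2$ are $O(e^{-cT})$. The Taylor remainders beyond order $J$ are also $O(e^{-cT})$ for $|\zeta|=O(\log T)$.
- If $|b|\le b_0$ on $|\zeta|\le\varepsilon T$, then Leibniz's rule gives $\|bf\|\le b_0\|f\|\sum_k(J/\varepsilon T)^k\le2b_0\|f\|$.
- Both $\|V_\tau\|$ and $\|B_\tau\|$ are at most $\varepsilon E^*$.

Hence $\|\mathcal E_i\|\le C\eta$, where $\eta=\varepsilon E^*+e^{-cT}$.

The difference of the equations (18) gives $\|B-B''/4\|\le C\eta$. Since $\|B''\|\le\|B\|+O(e^{-cT})$, we get $\|B\|\le C\eta$, and then $\|V''\|\le C\eta$. Now (17) gives $|V(0)\pm i\theta V'(0)|\le Ce^\theta\eta$, which bounds the two remaining derivatives of $V$.

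Thus $E\le C_\theta\,\eta$. Choose $\varepsilon$ so that

$$E(\tau)\le\tfrac12E^*(\tau)+O(e^{-cT}).$$

Iterating $\lfloor\varepsilon T/80\rfloor$ times yields $E(T)=O(e^{-cT})$.

It follows that $V$, $B$ and their $\zeta$-derivatives are $O(e^{-c\tau})$ for real $\tau\to\infty$ and $|\zeta|=O(\log\tau)$. By (14), the same bound holds for the $\tau$-derivative of $(\tilde U-U)(0,\tau)/\tau$. This quotient tends to $0$, so $(\tilde U-U)(0,\tau)=O(e^{-c\tau})$. Since $U'=e^{-m}$, the bound extends to $|\zeta|=O(\log\tau)$.

Take $\zeta=\Theta(0,\tau)$, where $U=0$. By (10), both $\tilde\Theta-\Theta$ and $\tilde\sigma-\sigma$ are $O(e^{-c\tau})$ at $u=0$. Therefore

$$\tilde M_\pm(0,\tau)-M_\pm(0,\tau)=O\big(e^{(1/2-c)\tau}\big).$$

Apply (13) on each half-line, in the variable $x^2/2$. ∎

## IV. Does the MMSE Curve Identify the Input?

**Theorem 7.** *Let $X$ and $\tilde X$ be regular inputs. If $\mathrm{mmse}(X,s)=\mathrm{mmse}(\tilde X,s)$ for all $s>0$, then $X$ and $\tilde X$ are equivalent.*

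The proof occupies this section. Center both inputs, with half-widths $a$ and $\tilde a$, and suppose that $\mu_1\ne\mu_3$ and $\mu_1\ne\mu_4$. By Lemmas 3–5, each label gives an identity (6), valid for large $\tau$, among residues of fixed indices.

### A. Matching the Zeros

A side of (6) that has at least one term cannot vanish. Indeed, by (12), two terms of equal index add, while terms of unequal index have moduli differing by at least $cA/\tau$.

Restoring the scale, a nonempty left side has modulus $e^{a^2\tau/2}\tau^{O(1)}$, and likewise for the right side. So the two sides are nonempty together, and $a=\tilde a$. Rescale both inputs so that $a=1$.

We claim that both sides always have the same number of terms. By (12), a side with one term has modulus $(1+o(1))$ times its amplitude $A$ or $\tilde A$. A side with two terms has modulus $(2+o(1))$ or $o(1)$ times its amplitude.

Suppose some label has two terms on the left and one on the right. Then $\tilde A/A$ tends to $2$ or to $0$. Neither limit allows any label to have exactly one term on the left. So $M_1(u)$ and $M_2(u)$ have the same zeros, and $\mu_1=\mu_2$.

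Every nonempty left side is then $2R_1$. Hence $\tilde A/A\to2$, and every nonempty right side has exactly one term. So $M_3(u)M_4(u)$ and $M_1(u)$ have the same zeros, and $\mu_3*\mu_4=\mu_1$. This is impossible, because the half-widths are $2$ and $1$. Exchanging the inputs completes the proof of the claim.

Counting the labels at each zero now gives

$$\mu_1*\mu_2=\mu_3*\mu_4.\tag{19}$$

Call a label *single* if each side has one term. It has *type 3* if the terms present are $\{R_1,R_3\}$ or $\{R_2,R_4\}$, and *type 4* otherwise. If type 4 never occurred, $M_1(u)$ and $M_3(u)$ would have the same zeros. If type 3 never occurred, the same would hold for $M_1(u)$ and $M_4(u)$. So both types occur.

### B. Matching the Indices

We first show that there are infinitely many single labels. Suppose not. Then at $\tau=0$ we have

$$M_3=r_3M_1,\qquad M_4=r_4M_1,$$

with nonconstant rational functions $r_i$. There are no exponential factors, because the supports have the same convex hull. By (19), $M_2=r_3r_4M_1$ and $r_i(u)r_i(-u)=1$. In particular, the functions

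$$e_i(u)=r_i(u)\exp\big(-u\,r_i'(u)/r_i(u)\big)$$

are holomorphic at $\infty$.

At every large zero $z$, the leading coefficients in (5) and (6) give $1+e_3e_4=e_3+e_4$, that is, $(1-e_3)(1-e_4)=0$. One of the $e_i$ therefore equals $1$ on a sequence tending to $\infty$, and so identically. Then $(\log r_i)''=0$ and $r_i$ is constant, a contradiction.

For a single label, let $\theta$ and $\tilde\theta$ be the indices on the two sides. By (12),

$$\theta^2-\tilde\theta^2=\lim_{\tau\to\infty}2\tau\log(A/\tilde A).$$

The right side does not depend on the label. Each $\theta$ belongs to at most two single labels, so infinitely many pairs $(\theta,\tilde\theta)$ occur. A nonzero integer is a difference of two squares in only finitely many ways. Hence $\theta=\tilde\theta$ for every single label.

Choose one single label of each type. By the last assertion of Lemma 5, we obtain indices $\theta_3,\theta_4$ such that

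$$R_{1,\theta_3}=R_{3,\theta_3},\qquad R_{2,\theta_3}=R_{4,\theta_3},\qquad R_{1,\theta_4}=R_{4,\theta_4}.\tag{20}$$

Here $R_{i,\theta}$ is the residue of index $\theta$ for $X_i$. These identities extend to the discs $|\tau-T|\le T/20$.

By Lemma 6, $\mu_1$ agrees near $\pm1$ with both $\mu_3$ and its reflection $\mu_4$. So all four laws agree there, and are symmetric there.

### C. A Parity Argument

Define the signed measures

$$\nu_3=\mu_1-\mu_3,\qquad\nu_4=\mu_1-\mu_4,\qquad\nu=\mu_1+\mu_2-\mu_3-\mu_4.$$

By (19), $\mu_1*\nu=\nu_3*\nu_4$. So $\nu\ne0$. As $\nu$ is even and has total mass $0$, the number $\gamma=\max\operatorname{supp}\nu$ is positive.

Let $\beta_i=\max\operatorname{supp}\nu_i<1$. Titchmarsh's convolution theorem [11] states that these maxima add under convolution of nonzero compactly supported measures. Hence

$$1+\gamma=\beta_3+\beta_4.\tag{21}$$

In particular, $\gamma<\beta_i$. Each $\nu_i$ added to its reflection gives $\nu$, so $\nu_i$ is odd outside $[-\gamma,\gamma]$.

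We now linearize (20). Let $\tau=T(1+o(1))$ be complex, with $T=\operatorname{Re}\tau\to\infty$. Put

$$f_i(u)=\frac{M_i(u,\tau)}{M_1(0,\tau)},\qquad g_i=f_1-f_i,\qquad g=f_1+f_2-f_3-f_4.$$

By (8), (9) and the symmetry near $\pm1$, each $f_i$ tends to $\cosh u$ locally uniformly. Also, the zero of index $\theta$ tends to $i\theta$.

Let $\|\cdot\|_\infty$ be the supremum norm on $|u-i\theta|<2$. The residue $R_{i,\theta}$, divided by $M_1(0,\tau)$, equals $\mathcal R_\tau(f_i)$, where

$$\mathcal R_\tau(f)=\frac1{2\pi i}\oint_{|u-i\theta|=1}e^{u^2/2\tau}\,\frac{f'(u)^2}{f(u)}\,du.$$

These functionals are holomorphic and uniformly bounded on a fixed ball about $\cosh$, and they converge uniformly there as $\tau\to\infty$. The limit is the derivative of $f$ at its zero. Since $\cosh''(i\theta)=0$, the differential of the limit at $\cosh$ is $k\mapsto k'(i\theta)$. Therefore, for $i=3,4$,

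$$\mathcal R_\tau(f_1)-\mathcal R_\tau(f_i)=g_i'(i\theta)+o(\|g_i\|_\infty).\tag{22}$$

Writing $f_2=f_1-g_3-g_4+g$, and bounding a mixed second difference, we also get

$$\mathcal R_\tau(f_1)+\mathcal R_\tau(f_2)-\mathcal R_\tau(f_3)-\mathcal R_\tau(f_4)=g'(i\theta)+o(\|g\|_\infty)+O(\|g_3\|_\infty\|g_4\|_\infty).\tag{23}$$

To identify the shapes of $g_i$ and $g$, we use the following lemma, proved in Appendix C.

**Lemma 8.** *Let $\lambda$ be a finite signed measure on $[0,\beta]$ with $0<\beta\in\operatorname{supp}\lambda$. There are complex $\tau_n=T_n(1+o(1))$, with $T_n=\operatorname{Re}\tau_n\to\infty$, and numbers $\Lambda_n$ with $|\Lambda_n|=e^{(\beta^2/2+o(1))T_n}$, such that*

$$\Lambda_n^{-1}\int e^{ux+\tau_nx^2/2}\,d\lambda(x)\to e^{\beta u}\quad\text{locally uniformly in }u.$$

Apply the lemma to $\nu_i$ on $(\gamma,\beta_i]$. The part of $\nu_i$ in $[-\gamma,\gamma]$ is exponentially negligible, and the rest is odd. So along a sequence, a scalar multiple of $g_i$ tends to $\sinh\beta_iu$. By (20) and (22),

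$$\cos(\beta_3\theta_3)=\cos(\beta_4\theta_4)=0.\tag{24}$$

Next apply the lemma to $\nu$ on $(0,\gamma]$. Along a sequence, a scalar multiple of $g$ tends to $\cosh\gamma u$. Moreover, by (8),

$$\|g\|_\infty\ge e^{(\gamma^2-1+o(1))T/2},\qquad\|g_3\|_\infty\|g_4\|_\infty\le e^{(\beta_3^2+\beta_4^2-2+o(1))T/2}.$$

By (21),

$$(\gamma^2-1)-(\beta_3^2+\beta_4^2-2)=2(1-\beta_3)(1-\beta_4)>0.$$

So the last term of (23) is $o(\|g\|_\infty)$. The left side of (23) vanishes at $\theta_3$ by (20), and we conclude that

$$\sin(\gamma\theta_3)=0.\tag{25}$$

Write $\theta_i=q_i\pi/2$ with $q_i$ odd. By (24), $\beta_3q_3$ and $\beta_4q_4$ are odd integers. By (25), $\gamma q_3$ is an even integer. But (21) gives

$$(\gamma q_3)\,q_4=(\beta_3q_3)\,q_4+(\beta_4q_4)\,q_3-q_3q_4.$$

The left side is even and the right side is odd. This contradiction proves Theorem 7. ∎

## V. Finite Alphabets

When one input has a finite alphabet, the other need not be assumed regular, or even bounded.

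**Theorem 9.** *Let $X$ take finitely many values, and let $\tilde X$ be any sub-Gaussian input with the same MMSE curve. Then $X$ and $\tilde X$ are equivalent.*

*Proof.* By Theorem 7, it suffices to show that $\tilde X$ takes finitely many values. We show that its support is uniformly separated and bounded.

Nearest-point detection gives $\mathrm{mmse}(X,s)=O(e^{-cs})$. On the other hand, the MMSE is half the mean squared distance between two independent posterior samples. The output density is at most $(2\pi)^{-1/2}$, so

$$\mathrm{mmse}(\tilde X,s)\ge2^{-3/2}\iint(x-x')^2e^{-s(x-x')^2/4}\,d\mu_3(x)\,d\mu_3(x').$$

Distinct points of $\operatorname{supp}\mu_3$ are therefore separated by a fixed positive distance.

Now set $\tau=0$. The zeros of $M_1M_2$ lie in a vertical strip. By Jensen's formula, each unit square contains a bounded number of them.

Let $\varphi=M_3/M_4$, and let $k(z)$ be its order at $z$. By (6), a label with exactly one term on the right has at least one on the left. So $|k(z)|$ is at most the order of $M_1M_2$ at $z$. By (5) and (6), at any zero of $M_3$ outside the strip,

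$$\varphi(z)\exp\big(-z\varphi'(z)/\varphi(z)\big)=-1.\tag{26}$$

Since $M_3$ has order at most $2$, Hadamard's theorem gives

$$(\log\varphi)''(u)=-\sum_z\frac{k(z)}{(u-z)^2}.$$

There is no additive constant, because both sides are odd. Pair $z$ with $-\bar z$, which is a bounded distance away and has $k(-\bar z)=-k(z)$. This shows that the sum is $O(|u|^{-2})$ for large $u$ with $|\arg u|\le\pi/4$.

Thus $\psi=\log\varphi-u(\log\varphi)'$ has derivative $O(1/|u|)$ there, and it is real on the positive axis. In a thin enough sector, $|\operatorname{Im}\psi|<\pi$. By (26), $M_3$ has no large zeros in that sector.

There $K=\log M_3$ satisfies $\operatorname{Re}K\le C|u|^2$, and $K(x)\ge-Cx$ on the positive axis. The Borel–Carathéodory inequality gives $K''=O(1)$ and $K'''=O(1/|u|)$ in a smaller sector.

Tilt $\mu_3$ by $e^{x\tilde X}$, and center it at its mean $K'(x)$. As $x\to+\infty$, its characteristic function is $\exp(-K''(x)t^2/2+o(1))$. Laws with uniformly separated supports cannot converge to a nondegenerate Gaussian, so the variance $K''(x)$ tends to $0$.

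The continuous function $K'(x)$ therefore stays within $o(1)$ of a separated set, and has a finite limit. That limit is $\operatorname{ess\,sup}\tilde X$. The same argument applies to $-\tilde X$, so $\tilde X$ is bounded. ∎

## VI. Estimation with Lookahead

Consider a stationary process $X_t$ observed through $dY_t=\sqrt{\mathrm{snr}}\,X_t\,dt+dW_t$, where $W$ is an independent Brownian motion. As in [3], let

$$I(\mathrm{snr})=\lim_{T\to\infty}\frac1T I(X_0^T;Y_0^T),\qquad\mathrm{lmmse}(d,\mathrm{snr})=\mathbb E\big[(X_0-\mathbb E[X_0|Y_{-\infty}^d])^2\big].$$

Fix a pulse $p\in L^2(\mathbb R)$ whose integer shifts are orthonormal, such as a root-raised-cosine pulse. Let

$$X_t=\sum_kS_k\,p(t-k-\Delta),\tag{27}$$

where the symbols $S_k$ are i.i.d. with zero mean, and $\Delta$ is independent of them and uniform on $[0,1]$. The pulses may overlap, so estimation with finite lookahead need not reduce to a scalar problem.

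**Corollary 10.** *Among the inputs (27) with a regular symbol law, $I(\cdot)$ determines the law of the process up to sign. In particular, it determines $\mathrm{lmmse}(d,\mathrm{snr})$ for all real $d$ and all $\mathrm{snr}>0$.*

*Proof.* We check that $I(\mathrm{snr})=I(S_0;\sqrt{\mathrm{snr}}\,S_0+Z)$. Recall that information through white Gaussian noise is at most $\mathrm{snr}/2$ times the expected signal energy.

Quantizing $\Delta$ to $n$ levels, and then conditioning on the symbols, gives

$$I(\Delta;Y_0^T)\le\log n+CT\sup_{|h|\le1/n}\|p-p(\cdot-h)\|_2^2.$$

So revealing $\Delta$ changes the information by $o(T)$.

The symbols indexed outside $[0,T]$ have energy $o(T)$ inside it. The symbols indexed inside have energy $o(T)$ outside it. At a further cost of $o(T)$, we may therefore reveal the former and observe the whole line. What remains is $T+O(1)$ independent scalar channels.

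Now apply (1) and Theorem 7. ∎

## VII. Conclusions

The MMSE curve identifies a regular input among regular inputs, and a finite-alphabet input among sub-Gaussian inputs. For linear modulation with regular symbols, the information rate therefore determines the whole tradeoff between lookahead and SNR.

We have not proved the conjecture for arbitrary bounded inputs, and we make no claim about pairs of unbounded inputs. Condition (4) enters only through Lemma 4. To treat all bounded inputs by this method, one would have to follow individual zeros with no lower bound on the moment generating function.

## Appendix A

We prove Lemma 4.

*Part (i).* It suffices to treat $M_+$. Write $M_+(u,\tau)=e^{u+\tau/2}L(\lambda,\tau)$, where $\lambda=u+\tau$. Then $L$ is the integral of $e^{-\lambda r+\tau r^2/2}$ against a subprobability measure in the variable $r=1-x\in[0,1]$. In particular,

$$L(\lambda,\tau)=\mathbb E\,L(\lambda+\sqrt\tau Z,0).$$

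Put $\xi=\operatorname{Re}\lambda\ge\log^3D$. On the disc $|v-\lambda|\le3\xi/4$, we have $L(v,0)=e^{-v}M(v)+O(e^{-\xi/4})$. By (4), $D^{-C}\le|L(v,0)|\le1$ there. So the logarithmic derivative of $L(\cdot,0)$ is $O(\xi^{-1}\log D)$ on $|v-\lambda|\le\xi/2$.

Recall that $|\tau|\le3\xi/2$. On the event $|\sqrt\tau Z|\le\xi/2$, therefore,

$$\frac{L(\lambda+\sqrt\tau Z,0)}{L(\lambda,0)}=\exp\Big(O\big(|Z|/\sqrt{\log D}\big)\Big).$$

Since $|L(v,0)|\le1+e^{-\operatorname{Re}v}$, the complementary event contributes at most

$$2e^{-\xi^2/8|\tau|}+e^{-\xi+|\tau|/2}=O(e^{-\xi/12}).$$

Hence $L(\lambda,\tau)=L(\lambda,0)(1+o(1))$ as $D\to\infty$, which proves (8).

*Part (ii).* Let $T$ be large, $D=8T^2$ and $\ell=\log^3D$. For real $\tau\in[0,T+1]$, put $f=e^{-\tau/2}M(\cdot,\tau)$. Then $|f(u)|\le e^{|\operatorname{Re}u|}$, and (8) gives

$$|f(u)|\ge D^{-C}e^{|\operatorname{Re}u|}-1\ge1\qquad(|\operatorname{Re}u|\ge\ell,\ |u|\le4T^2).\tag{28}$$

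Fix $\tau\le T$ and a height $y\in[0,2T^2]$. We construct a horizontal segment just above height $y$ that stays free of zeros for a time $\ell^{-3}$.

We use Landau's lemma [13, §3.9]. Suppose $|f/f(u_0)|\le e^K$ on the disc of radius $r$ about $u_0$. Then $f$ has $O(K)$ zeros $z_j$ within $r/2$ of $u_0$, and within $r/4$,

$$f'/f=\sum_j(u-z_j)^{-1}+O(K/r).$$

Take $u_0=\ell+iy$, $r=20\ell$ and $K=21\ell$. Choose $y'\in(y,y+\ell)$ at distance at least $c$ from every $\operatorname{Im}z_j$. Then $|f'/f|\le C\ell$ for $\operatorname{Im}u=y'$ and $|\operatorname{Re}u|\le2\ell$. By (28), $|f|\ge e^{-C\ell^2}$ there.

For $\operatorname{Im}u=y'$, $|\operatorname{Re}u|\le\ell$ and $0\le\delta\le\ell^{-3}$, formula (2) now gives

$$\frac{M(u,\tau+\delta)}{M(u,\tau)}=\mathbb E\Big[e^{O(|Z|/\sqrt\ell)};\ \sqrt\delta\,|Z|\le\ell\Big]+O\big(e^{C\ell^2-c\ell^5}\big)=1+o(1).$$

So no zero crosses this segment during the time step. No zero crosses the lines $\operatorname{Re}u=\pm\ell$ at these heights, by (28), and none meets the real axis.

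For large $T$, a given branch starts at a point $z$ with $|\operatorname{Re}z|<\ell$. Up to time $T$ it stays in that strip, at height at most

$$\operatorname{Im}z+\ell\,(T\ell^3+1)\le T^2.$$

A bounded branch can always be continued further, by the Weierstrass preparation theorem. This proves (ii). ∎

## Appendix B

We derive (14)–(16). Put $\Sigma=\tau/2+\sigma$. In the coordinates $(u,\tau)$, the heat equations for $e^{\Sigma\pm\Theta}$ read

$$\Sigma_\tau=\tfrac12(\Sigma_{uu}+\Sigma_u^2+\Theta_u^2),\qquad\Theta_\tau=\tfrac12\Theta_{uu}+\Sigma_u\Theta_u.$$

In the coordinates $(\zeta,\tau)$ we have $\partial_u=e^m\partial_\zeta$ and $U'=e^{-m}$. With $\tau$-derivatives now taken at fixed $\zeta$, the equations become

$$U_\tau=-e^m(\Sigma'+m'/2),\qquad\Sigma_\tau=\tfrac12e^{2m}\big(\Sigma''-(\Sigma')^2+1\big).$$

Substitute $\Sigma=w+\tau/2-U^2/2\tau$. The first equation becomes (14), and its $\zeta$-derivative is (15). The second becomes (16) once $U_\tau$ is eliminated by (14).

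## Appendix C

We prove Lemma 8. Put $\rho=(\beta^2-x^2)/2$, fix a small $\eta>0$, and define

$$L(\tau)=\int_{\rho\le\eta/2}e^{-\tau\rho}\,d\lambda,\qquad E(\tau)=\max_{j\ge0}\eta^{-j}|L^{(j)}(\tau)|.$$

For $\operatorname{Re}\tau\ge0$, the $j$th term is at most $2^{-j}$ times the total variation of $\lambda$. So the maximum is attained, and $E$ is bounded. By (13), there are real $T\to\infty$ with $E(T)\ge e^{-o(T)}$.

Start at $\tau=T$. If the maximum is not attained at $j=0$, Cauchy's estimate gives a point $\tau'$ with $|\tau'-\tau|=2/\eta$ and $E(\tau')\ge2E(\tau)$. Move to that point and repeat. Since $E$ is bounded, the process stops after $o(T)$ steps. It ends at a point $\tau=T+o(T)$ where

$$|L(\tau)|=e^{o(T)},\qquad|L^{(j)}(\tau)|\le\eta^j|L(\tau)|\quad(j\ge0).$$

Expand $e^{ux}=\exp\big(u\sqrt{\beta^2-2\rho}\big)$ in powers of $\rho$, and integrate term by term over $\rho\le\eta/2$. The region $\rho>\eta/2$ contributes $O(e^{-\eta\operatorname{Re}\tau/2})=o(|L(\tau)|)$. Hence, locally uniformly in $u$,

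$$\int e^{ux+\tau x^2/2}\,d\lambda=e^{\beta^2\tau/2}L(\tau)\big(e^{\beta u}+O(\eta)+o(1)\big).$$

Let $\eta\to0$ along a diagonal sequence. ∎
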